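# Bounds on Coupled-Channel-Induced $S$–$D$ Mixing of Charmonia and a Test of the $4S$–$3D$ Assignment for $Y(4260)$ and $Y(4360)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper bounds on the $S$–$D$ mixing that open-charm loops can induce in vector charmonia. The bounds hold for any number of channels, any wave functions and any coupling strength, provided the vertices respect heavy-quark spin symmetry. The physical meson mass splittings are kept to all orders. For free meson pairs, the mixing element averaged over a window of half-width 144 MeV is at most 14% of the geometric mean of the averaged widths. A weaker bound holds with arbitrary spin-symmetric meson interactions. In the two-level description of $Y(4260)$ and $Y(4360)$ at this resolution, the $4S$–$3D$ angle is at most $21^\circ$. If the states are at least half $c\bar c$, it is at most $12.1^\circ$, or $24^\circ$ when the mesons interact. Under these assumptions, loops cannot generate the $30^\circ$–$36^\circ$ mixing proposed for this pair. We also show that $S$–$D$ interference can cancel at most $5/14$ of the $S$-wave contribution to the $D^*\bar D^*$ width.

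## I. Introduction

The vector structures $Y(4260)$ and $Y(4360)$ were found by the BaBar Collaboration in initial-state-radiation data in 2005 and 2007 [1,2]. They are now listed as $\psi(4230)$ and $\psi(4360)$, with masses about 150 MeV apart [3]. Their nature is unsettled, and both charmonium and exotic interpretations are still pursued [4,5].

The charmonium interpretation relies on $S$–$D$ mixing. Llanes-Estrada suggested that $S$–$D$ interference could hide a $4S$ state in $e^+e^-$ annihilation [6]. Fu and Jiang computed the mixing induced by $D^{(*)}\bar D^{(*)}$ and $D_s^{(*)}\bar D_s^{(*)}$ loops in the $^3P_0$ model [7]. They obtained a $4S$–$3D$ angle of $5^\circ$–$6^\circ$, a splitting of 34 MeV, and a $D^*\bar D^*$ width above the experimental limit. They left out the channels with $P$-wave charmed mesons, and pointed out that a larger angle would improve the masses. A phenomenological scheme with an angle of $30^\circ$–$36^\circ$ was proposed in Ref. [8]. Man *et al.* later reported $35^\circ$ from a coupled-channel calculation that includes $P$-wave mesons, with $D\bar D_1$ and $D^*\bar D_1$ in leading roles [9]. A recent review presents this calculation as the dynamical origin of the large angle [4].

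All these numbers depend on a choice of wave functions and channels. The general results concern the symmetry limit. Loop-induced $S$–$D$ mixing, first studied in the Cornell model [10], vanishes when the mesons in the loop are degenerate [11,12]. Voloshin noted that the $^3D_1$ admixture is of second order in spin-symmetry breaking [13], and Burns expanded loop-induced spin splittings in the meson mass differences [14]. Such expansions give no limit here, because the $D^*$–$D$ splitting is as large as the separation of the two states.

In this work we obtain inequalities that need no expansion and cover all open-charm channels at once. To our knowledge, no such bounds have been given before. The inequalities are exact in the class of models defined below. Their translation into angles uses the two-level approximation, which also underlies the scheme of Ref. [8].

Section II derives the bounds. Section III applies them to the masses, mixing angles and decay widths, and Section IV concludes. The special case of the ground-state mesons is worked out in the Appendix.

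## II. Theoretical settings

### A. Coupled-Channel Dynamics

Let $|S\rangle$ and $|D\rangle$ be bare $^3S_1$ and $^3D_1$ states with diagonal mass matrix $M_0$. The pair-creation operator couples them to the continuum through the vertices $g_a=H_{\rm QPC}|a\rangle$, $a=S,D$. We take the $g_a$ to be normalizable, but no bound depends on their norms. We neglect the tensor force, which gives a $4S$–$3D$ angle of about $0.5^\circ$ [9].

If $H_c$ is the continuum Hamiltonian, the inverse propagator is $z-M_0-\Pi(z)$, where

$$
\Pi_{ab}(z)=\langle g_a|R(z)|g_b\rangle,\qquad R(z)=(z-H_c)^{-1}. \tag{1}
$$

Time-reversal invariance allows us to take $\Pi_{SD}=\Pi_{DS}$. We define the continuum norms

$$
N_a(z)=\|R(z)g_a\|^2. \tag{2}
$$

For real $z$ below threshold, $N_a$ is the continuum probability per unit bare probability.

Above threshold we set $z=E+i\eta$ with $\eta>0$, following Poggio, Quinn and Weinberg [15]. By the Poisson formula, $\Pi(z)$ is then the average $\overline\Pi$ of the real-axis self-energy over a Lorentzian of half-width $\eta$ centered at $E$. With $\Gamma_a=-2\,{\rm Im}\,\Pi_{aa}$,

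$$
N_a(z)=-\frac{{\rm Im}\,\Pi_{aa}(z)}{\eta}=\frac{\overline\Gamma_a}{2\eta}. \tag{3}
$$

### B. Heavy-Quark Spin Symmetry and the Mixing Amplitude

Write $\mathbf J=\mathbf s_1+\mathbf s_2+\mathbf j$, where $\mathbf s_1,\mathbf s_2$ are the spins of $c$ and $\bar c$, and $\mathbf j$ is all remaining angular momentum. For $J=1$ the possible values are $j=0,1,2$. The state $|S\rangle$ has $j=0$ and $|D\rangle$ has $j=2$.

A charmed meson with light angular momentum $j_i$ belongs to a doublet with spins $j_i\pm\frac12$ and mass splitting $\Delta_i$. We call the four channels formed from one charmed and one anticharmed doublet a *multiplet*. Charge-conjugate multiplets are counted separately. We make two assumptions.

1. $H_{\rm QPC}$ conserves $j$. This holds in the $^3P_0$ and Cornell models when the members of each doublet share a spatial wave function and the axial mesons are heavy-quark eigenstates.
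2. Channels are included in complete multiplets, and every $\Delta_i\le\Delta\equiv144$ MeV, the $D_s^*$–$D_s$ splitting.

For now the mesons are free. With $h_i=\mathbf s_i\cdot\mathbf j_i$, the projectors on the two members of a doublet are

$$
P_i^{\pm}=\frac12\pm\frac{1+4h_i}{2(2j_i+1)} .
$$

Since $\mathbf j_i$ is a vector under the rotations generated by $\mathbf j$, the operator $h_i$ changes $j$ by at most one unit. Thus $1$, $h_1$ and $h_2$ have no matrix element between $g_S$ and $g_D$, and only $h_1h_2$ survives in the product of two projectors. In a given multiplet, at relative momentum $k$,

$$
\langle g_S|P_1^\mu P_2^\nu|g_D\rangle=\mu\nu\,\sigma(k),\qquad
\sigma(k)=\frac{4\langle g_S|h_1h_2|g_D\rangle}{(2j_1+1)(2j_2+1)}, \tag{4}
$$

where $\mu,\nu=\pm$.

The channel energies are sums of one-meson energies, so

$$
E_{\mu\nu}(k)=\bar E(k)+\tfrac12(\mu\delta_1+\nu\delta_2).
$$

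With relativistic kinematics the $\delta_i$ depend on $k$, but $|\delta_i|\le\Delta_i$ and $\bar E(k)\ge\bar E(0)$. Put $f_{\mu\nu}=(z-E_{\mu\nu})^{-1}$. The multiplet $m$ then contributes

$$
\Pi^m_{SD}(z)=\int dk\,\sigma(k)K,\qquad K=f_{++}-f_{+-}-f_{-+}+f_{--}. \tag{5}
$$

This extends the zero-mixing theorem of Refs. [11,12] to unequal masses. It has two immediate consequences for the $P$-wave mesons.

* The channel $D\bar D_0^*$ cannot have $J^P=1^-$. By Eq. (4), $\sigma=0$ for its whole multiplet. No channel made of a ground-state meson and a $j^P=\frac12^+$ meson contributes to the mixing. For $S$-wave pairs this can be seen in Table I of Ref. [12].
* For the $j^P=\frac32^+$ doublet, $D\bar D_1$ and $D^*\bar D_2^*$ enter with $+\sigma$, while $D\bar D_2^*$ and $D^*\bar D_1$ enter with $-\sigma$. Dropping one of the four leaves a spurious mixing that survives even for degenerate mesons.

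### C. Bounds on the Mixing Amplitude

**Any multiplet.** Let $d$ be the distance from $z$ to the half-line $[\bar E(0),\infty)$, where $\bar E(0)$ is the mean of the four thresholds. We show that

$$
|\Pi^m_{SD}|\le\kappa_m\sqrt{N^m_SN^m_D},\qquad
\kappa_m=\min\left\{\frac{\Delta_1\Delta_2}{\sqrt{4d^2+(\Delta_1+\Delta_2)^2}},\ \frac{\min(\Delta_1,\Delta_2)}2\right\}. \tag{6}
$$

Define the channel strengths $w_a^{\mu\nu}=\|P_1^\mu P_2^\nu g_a(k)\|^2$. Then $N_a^m=\int dk\,n_a$ with $n_a=\sum w_a^{\mu\nu}|f_{\mu\nu}|^2$. Equation (4) and the Cauchy–Schwarz inequality give $|\sigma|^2\le w_S^{\mu\nu}w_D^{\mu\nu}$ in each of the four channels. A second use of that inequality gives

$$
\sqrt{n_Sn_D}\ \ge\ |\sigma|\sum_{\mu\nu}|f_{\mu\nu}|^2. \tag{7}
$$

Set $u=z-\bar E(k)$, $p=(\delta_1+\delta_2)/2$ and $q=(\delta_1-\delta_2)/2$. Direct addition yields

$$
K=\frac{2u\,\delta_1\delta_2}{(u^2-p^2)(u^2-q^2)},\qquad
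\sum_{\mu\nu}|f_{\mu\nu}|^2=\frac{2(|u|^2+p^2)}{|u^2-p^2|^2}+\frac{2(|u|^2+q^2)}{|u^2-q^2|^2}. \tag{8}
$$

Apply $x+y\ge2\sqrt{xy}$ to the last two terms. The poles cancel in the ratio:

$$
\frac{|K|}{\sum|f_{\mu\nu}|^2}\le\frac{|\delta_1\delta_2|\,|u|}{2\sqrt{(|u|^2+p^2)(|u|^2+q^2)}}. \tag{9}
$$

The product under the square root has two lower bounds:

$$
|u|^2\left[|u|^2+\max(p^2,q^2)\right]\qquad\text{and}\qquad|u|^2\,(|p|+|q|)^2 .
$$

Here $\max(|p|,|q|)=(|\delta_1|+|\delta_2|)/2$ and $|p|+|q|=\max|\delta_i|$. They give the two expressions in Eq. (6), with $|\delta_i|$ and $|u|$ in place of $\Delta_i$ and $d$. Both are nondecreasing in $|\delta_i|\le\Delta_i$ and nonincreasing in $|u|\ge d$. Therefore $|\sigma K|\le\kappa_m\sqrt{n_Sn_D}$ at every $k$. Integrating and using Cauchy–Schwarz proves Eq. (6).

**Closed multiplets.** For real $z$ below all four thresholds, the $f_{\mu\nu}$ have a common sign. We can then repeat Eq. (7) with $|f_{\mu\nu}|$ in place of $|f_{\mu\nu}|^2$. Since $|K|/\sum|f_{\mu\nu}|=|\delta_1\delta_2|/(2u^2-p^2-q^2)$, the mixing is bounded by the mass shifts:

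$$
|\Pi^m_{SD}|\le\frac{\Delta_1\Delta_2}{2d^2-\frac12(\Delta_1^2+\Delta_2^2)}\sqrt{\Pi^m_{SS}\,\Pi^m_{DD}}. \tag{10}
$$

**Ground-state mesons.** For $D^{(*)}\bar D^{(*)}$ and $D_s^{(*)}\bar D_s^{(*)}$ the relative channel strengths are known. The Appendix shows that $\kappa_m$ can be replaced by

$$
\kappa_0(\eta)=\Delta\left[\frac{20}{19+36y^2+91.9\sqrt{1+4y^2}}\right]^{1/2},\qquad y=\frac\eta\Delta. \tag{11}
$$

This gives $\kappa_0(\Delta)<40$ MeV and $\kappa_0(\Delta/2)<52$ MeV.

**All channels.** Summing over multiplets and using Cauchy–Schwarz once more,

$$
|\Pi_{SD}(z)|\le\kappa\sqrt{N_S(z)N_D(z)},\qquad\kappa=\max_m\kappa_m. \tag{12}
$$

Take ${\rm Re}\,z\le4.32$ GeV. Multiplets containing the $\frac32^+$ doublet, whose splitting is below 40 MeV, have $\kappa_m\le20$ MeV. Those pairing a ground-state meson with a $\frac12^+$ meson give zero. All other excited multiplets have mean thresholds above 4.5 GeV [3]. For them Eq. (6) gives $\kappa_m<39$ MeV at $\eta=\Delta$ and $\kappa_m<43$ MeV at $\eta=\Delta/2$.

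The ground-state values, 40 and 52 MeV, therefore cover the whole tower of channels. By Eq. (3), the case $\eta=\Delta$ reads

$$
|\overline\Pi_{SD}|\le0.14\sqrt{\overline\Gamma_S\,\overline\Gamma_D}. \tag{13}
$$

This bounds the dispersive part of the mixing as well as the absorptive part.

**Interacting mesons.** Now let

$$
H_c=H_{\rm sym}+V,\qquad V=\sum_i\frac{\delta_i}{2}(P_i^+-P_i^-),
$$

where $H_{\rm sym}$ is any self-adjoint operator that conserves $j$. It may contain contact interactions, spin-symmetric pion exchange, transitions between multiplets, and other bare charmonia, on which $V=0$. We show by a Ward-identity argument that Eq. (12) then holds with

$$
\kappa=\Delta/2. \tag{14}
$$

Let $Q_j$ project on the sector $j$, and put $A=(Q_2-Q_0)/2$. Since $V$ is linear in the $h_i$, we have $Q_0VQ_2=0$, and so

$$
[A,H_c]=[A,V]=AVQ_1-Q_1VA .
$$

This operator is off-diagonal with respect to $Q_1$, so its norm is $\|AVQ_1\|\le\|V\|/2\le\Delta/2$. From $Ag_S=-g_S/2$, $Ag_D=g_D/2$ and $[A,R]=R[A,H_c]R$ we get

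$$
\Pi_{SD}=-\langle g_S|[A,R]|g_D\rangle=-\langle g_S|R\,[A,V]\,R|g_D\rangle. \tag{15}
$$

The resolvent is a normal operator, so $\|R^\dagger g_S\|=\|Rg_S\|$. Equation (14) follows.

**Corrections to the vertices.** A correction linear in the heavy-quark spins adds to $g_a$ a piece $g_a'$ with $j=1$. Suppose $\|Rg_a'\|\le\epsilon\|Rg_a\|$. Repeating Eq. (15) with $Q_0$ or $Q_2$ in place of $A$, and using $\|[Q_j,V]\|\le\Delta$, bounds the two cross terms:

$$
|\Pi_{SD}|\le(\kappa+2\epsilon\Delta)\sqrt{N_SN_D}+|\langle g_S'|R|g_D'\rangle|. \tag{16}
$$

Here $N_a$ refers to the symmetric vertices, and the last term is of second order in the correction.

## III. Results and Discussions

### A. The mass spectrum

To describe two resonances by one mixing angle is to approximate the inverse propagator by

$$
z-M_0-\Pi(z)=Z^{-1/2}\left[z-\begin{pmatrix}H_S&W\\W&H_D\end{pmatrix}\right]Z^{-1/2}. \tag{17}
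$$

Here $Z={\rm diag}(Z_S,Z_D)$ contains the bare-state weights, $0<Z_a\le1$. The matrix has the complex eigenvalues $z_i=M_i-i\Gamma_i/2$. We need Eq. (17) at only one point, $z=(M_1+M_2)/2+i\eta$, that is, for the self-energy averaged over the region of the two states.

Comparing entries and using Eq. (3),

$$
W=\sqrt{Z_SZ_D}\,\Pi_{SD},\qquad Z_aN_a=1-Z_a-\frac{{\rm Im}\,H_a}{\eta}.
$$

We insert these in Eq. (12), bound the geometric mean by the arithmetic mean, and use $H_S+H_D=z_1+z_2$. This gives

$$
|W|\le\kappa X,\qquad X=1-\bar Z+\frac{\Gamma_1+\Gamma_2}{4\eta},\qquad\bar Z=\frac{Z_S+Z_D}{2}. \tag{18}
$$

The mixing energy thus stays finite even as $\bar Z\to0$, however strong the coupling.

We use $M_1=4222$, $\Gamma_1=49$, $M_2=4373$ and $\Gamma_2=118$ MeV [3], so that $|z_1-z_2|=154.9$ MeV. Table I lists the resulting limits. The choice $\eta=\Delta$ is about the separation of the two states, and $\eta=\Delta/2$ shows the dependence on the resolution.

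**Table I.** Upper limits on $|W|$ (MeV) and on the mixing angle, from Eqs. (18) and (20). A dash means no constraint on the angle.

| Mesons | $\eta$ (MeV) | $\kappa$ (MeV) | $\bar Z\ge0.7$ | $\bar Z\ge0.5$ | any $\bar Z$ |
|---|---|---|---|---|---|
| free | 144 | 40 | 23.6, $8.9^\circ$ | 31.6, $12.1^\circ$ | 51.6, $20.9^\circ$ |
| free | 72 | 52 | 45.8, $18.2^\circ$ | 56.2, $23.3^\circ$ | — |
| interacting | 144 | 72 | 42.5, $16.7^\circ$ | 56.9, $23.7^\circ$ | — |
| interacting | 72 | 72 | 63.4, $27.5^\circ$ | — | — |

These limits restrict the level repulsion. From $(z_1-z_2)^2=(H_S-H_D)^2+4W^2$ and $({\rm Re}\,x)^2\ge{\rm Re}\,(x^2)$,

$$
[{\rm Re}(H_S-H_D)]^2\ge(M_2-M_1)^2-\tfrac14(\Gamma_2-\Gamma_1)^2-4|W|^2. \tag{19}
$$

For $\bar Z\ge0.5$, the unmixed levels must already be 132 MeV apart in the first row of Table I, and 92 MeV apart in the next two. The calculated separations are 39 MeV for the bare levels of Ref. [7] and 59 MeV for the dressed levels of Ref. [9]. Loop-induced mixing cannot make up the difference.

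### B. The $S$–$D$ mixing angles

Let $t=a_D/a_S$ for the eigenvector belonging to $z_1$. Its two equations are $H_S+Wt=z_1$ and $H_D+W/t=z_1$, and they imply $z_1-z_2=W(t+1/t)$. Define $\theta\le45^\circ$ by $\tan\theta=\min(|t|,1/|t|)$. Then $|t+1/t|\le2/\sin2\theta$, and Eq. (18) gives

$$
\sin2\theta\le\frac{2\kappa}{|z_1-z_2|}\left(1-\bar Z+\frac{\Gamma_1+\Gamma_2}{4\eta}\right). \tag{20}
$$

An angle of $30^\circ$ requires $|W|\ge67$ MeV, which exceeds every entry of Table I. The small angle of Ref. [7], with a mixing energy of about 3 MeV, lies well inside the bound.

The $D\bar D_1$ mechanism can also be tested directly on the real axis. The thresholds of its multiplet are 4289, 4328, 4431 and 4470 MeV, with $\Delta_1=142$ and $\Delta_2=39$ MeV. At $z=4222$ MeV we have $d=157.5$ MeV, and Eq. (10) gives

$$
|\Pi^m_{SD}|\le0.15\sqrt{\Pi^m_{SS}\,\Pi^m_{DD}}. \tag{21}
$$

This does not use Eq. (17), and it also holds for the sum with the charge-conjugate multiplet. To supply 67 MeV of mixing, these channels alone would have to produce mass shifts with a geometric mean above 440 MeV. Reference [9] lists 30 MeV for $4S$ and 33 MeV for $3D$ from the three of them that it includes.

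The solution of Ref. [9] has masses 4235.9 and 4387.1 MeV, widths 32.0 and 44.1 MeV, and $\theta=35^\circ$. It needs $|W|\ge71$ MeV. For free mesons and *any* $\bar Z$, Eq. (18) allows only 46 MeV at $\eta=\Delta$ and 66 MeV at $\eta=\Delta/2$.

That calculation subtracts the self-energy at $E_0=M_{J/\psi}$, which does not remove the conflict at $\eta=\Delta$. Every continuum energy is closer to $z$ than to $E_0$, so $N_a(E_0)\le N_a(z)$. Equation (6) at $E_0$, where $d\ge775$ MeV, then adds at most 14 MeV to $\kappa$ and raises the limit to 62 MeV.

Reference [9] omits $D^*\bar D_2^*$, and its wave functions differ within a doublet, so it lies outside our assumptions. We have not repeated the calculation. Our conclusion is that its result cannot arise from complete multiplets with spin-symmetric vertices in the two-level description.

The same test applies to $\psi(4040)$ and $\psi(4160)$. With masses 4039 and 4191 MeV and widths 80 and 70 MeV, free mesons with $\bar Z\ge0.5$ and $\eta=\Delta$ give $\theta\le11.8^\circ$. This agrees with the loop calculation of Ref. [16], which finds $7^\circ$–$10^\circ$. It is far below the $30.7^\circ$ fitted to the di-leptonic widths in Ref. [7].

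The limits on the angles have three qualifications.

* **Two-level form.** If the bracket in Eq. (17) is in error by at most $r$ in each entry, Eq. (18) becomes $|W|\le\kappa(X+r/\eta)+r$. For free mesons, $\bar Z=0.5$ and $\eta=\Delta$, reaching $30^\circ$ requires $r>27$ MeV.
* **Spin-breaking vertices.** Neglect the last term of Eq. (16). Since the corrected norms are at least $(1-\epsilon)^2N_a$, $\kappa$ is replaced by $(\kappa+2\epsilon\Delta)/(1-\epsilon)^2$. In the same case, the bound reaches $30^\circ$ at $\epsilon\approx0.1$. Corrections of this size are not excluded for charm, so large mixing from spin-breaking vertices remains possible.
* **Input masses.** The parameters of the upper state vary with the decay channel [5]. A lighter partner would weaken Eq. (20).

### C. Decay widths

For free mesons, interference in the $D^*\bar D^*$ channel is limited whatever the size of the $D$-wave amplitude. At the decay momentum, the width of $a_S|S\rangle+a_D|D\rangle$ is proportional to

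$$
\|P_1^+P_2^+(a_Sg_S+a_Dg_D)\|^2\ \ge\ |a_S|^2\left(w_S^{++}-\frac{|\sigma|^2}{w_D^{++}}\right),
$$

where the right-hand side is the minimum over $a_D$. The strengths in Eq. (A2) give $|\sigma|^2\le\frac5{14}w_S^{++}w_D^{++}$. For the $S$-dominated state it follows that

$$
\Gamma(\psi'\to D^*\bar D^*)\ \ge\ \frac9{14}\cos^2\theta\;\Gamma(S\to D^*\bar D^*), \tag{22}
$$

with both widths evaluated at the same mass. Only one channel enters, so Eq. (22) needs no relation between the $D$ and $D^*$ wave functions.

Mixing therefore lowers this width by at most 39% for $\theta\le12.1^\circ$, and by at most 47% for $\theta\le23.7^\circ$. Reference [7] finds 19.6 MeV for an almost pure $4S$ state. Taking this as the unmixed value, the two floors are 12.0 and 10.5 MeV.

The CLEO limit is $11\,\Gamma(J/\psi\,\pi^+\pi^-)$ [17], or 11 MeV with the order-of-magnitude estimate $\Gamma(J/\psi\,\pi^+\pi^-)\sim1$ MeV of Ref. [7]. The allowed mixing can at best bring the prediction down to about this limit. A much smaller $D^*\bar D^*$ width would have to come from the $4S$ amplitude itself.

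## IV. Conclusions

With spin-symmetric vertices, the $S$–$D$ mixing induced by each open-charm multiplet is a second difference in its two hyperfine splittings. This leads to the exact bounds (6), (10) and (12), which contain no wave functions or coupling constants. The last of them survives arbitrary spin-symmetric interactions between the mesons, with $\kappa=\Delta/2$.

The $P$-wave channels left out in Ref. [7] are tightly constrained. Ground-state mesons paired with $j^P=\frac12^+$ mesons give no mixing. The $D\bar D_1$ multiplet gives at most 15% of its mean mass shift at the mass of $Y(4260)$.

In the two-level description, spin-symmetric loops cannot make $Y(4260)$ and $Y(4360)$ a predominantly $c\bar c$ pair mixed by $30^\circ$–$36^\circ$. A $4S$–$3D$ assignment then needs a much larger unmixed splitting than Refs. [7,9] find, or a source of mixing that breaks spin symmetry at the vertices. For free mesons, $S$–$D$ interference also cannot switch off the $D^*\bar D^*$ decay.

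## Appendix A: Channel Strengths and the Bound for Ground-State Mesons

Two ground-state mesons with $J^P=1^-$ have odd orbital angular momentum. The $j=0$ state is a $P$ wave. The $j=2$ sector has a $P$ wave and an $F$ wave, and the latter lies entirely in $D^*\bar D^*$.

Use the $P$-wave basis $D\bar D$, $D\bar D^*+{\rm c.c.}$, $(D^*\bar D^*)_{0}$, $(D^*\bar D^*)_{2}$, where the subscript is the total meson spin. Equation (4) of Ref. [13] gives the normalized states as

$$
j=0:\ \left(\tfrac1{2\sqrt3},\ \tfrac1{\sqrt3},\ -\tfrac16,\ \tfrac{\sqrt5}3\right),\qquad
j=2:\ \left(\tfrac{\sqrt5}{2\sqrt3},\ -\tfrac{\sqrt5}{2\sqrt3},\ -\tfrac{\sqrt5}6,\ \tfrac16\right). \tag{A1}
$$

Let $F_S(k)$ and $F_D(k)$ be the $P$-wave vertex functions, and $F_3(k)$ the $F$-wave one. Grouping the channels by the number $n=0,1,2$ of vector mesons,

$$
w_S=\frac{|F_S|^2}{12}(1,4,7),\qquad
w_D=\frac{|F_D|^2}{12}(5,5,2)+(0,0,|F_3|^2),\qquad
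|\sigma|=\frac{\sqrt5}{12}|F_SF_D|. \tag{A2}
$$

Here $\delta_1=\delta_2=\delta$ and $K=f_0-2f_1+f_2=2\delta^2f_0f_1f_2$. Write $u/\delta=-x+iy$, so that $y=\eta/\delta$. Then $|f_n|^2=1/(\delta^2b_n)$ with $b_n=(x+n-1)^2+y^2$. Dropping $F_3$, which only increases $n_D$, we obtain

$$
\frac{|\sigma K|^2}{n_Sn_D}\le\frac{20\,\delta^2}{\Phi},\qquad
\Phi=b_0b_1b_2\left(\frac1{b_0}+\frac4{b_1}+\frac7{b_2}\right)\left(\frac5{b_0}+\frac5{b_1}+\frac2{b_2}\right). \tag{A3}
$$

Expanding,

$$
\Phi=\frac{5b_1b_2}{b_0}+\frac{14b_0b_1}{b_2}+\frac{20b_0b_2}{b_1}+43b_0+37b_1+25b_2 .
$$

Put $b=b_1=x^2+y^2$. The first two terms sum to at least $2\sqrt{70}\,b$. We also have $b_0b_2=(b-1)^2+4y^2$ and $43b_0+25b_2=68(b+1)-36x$. Hence

$$
\Phi\ge(125+2\sqrt{70})\,b+\frac{20(1+4y^2)}{b}+28-36x .
$$

Finally, $36x\le36x^2+9=36b-36y^2+9$, so

$$
\Phi\ge(89+2\sqrt{70})\,b+\frac{20(1+4y^2)}b+36y^2+19\ \ge\ 91.9\sqrt{1+4y^2}+36y^2+19. \tag{A4}
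$$

The right-hand side increases with $y$, and $\delta\le\Delta$. Integrating over $k$ as in Section II C proves Eq. (11).

The constant is nearly optimal for a momentum-independent splitting $\delta=\Delta$. Vertices with $F_3=0$, concentrated near one momentum, saturate Eq. (A3). The points $(x,y)=(0.3,1)$ and $(0.4,0.5)$ give $\Phi=263.5$ and $171.4$. The ratio $|\Pi_{SD}|/\sqrt{N_SN_D}$ then reaches $0.2755\Delta$ and $0.3416\Delta$, against the bounds $0.2771\Delta$ and $0.3559\Delta$ from Eq. (11).
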